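# Scheduling exponential jobs with precedence constraints on two processors is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the minimization of the expected makespan on two identical processors when the jobs are partially ordered and have independent exponential processing times of mean 1. For unit processing times, the problem is solvable in polynomial time. For exponential processing times, Chandy and Reynolds gave an optimal rule for in-trees in 1975, but the complexity for arbitrary precedence constraints has remained unknown.

The paper shows that comparing the optimal expected makespan with a rational threshold is PSPACE-complete, both with and without preemption. With preemption, it is also PSPACE-hard to find the two jobs with which an optimal scheduler begins. The scheduling instances contain no numerical data: the whole computation is encoded in the precedence relation.

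## 1 Introduction

Scheduling partially ordered jobs on parallel processors is a basic model of parallel computation and project planning. A job may be processed once all its predecessors have completed. The usual goal is to minimize the *makespan*, the time at which the last job completes. For two processors and jobs of unit length, optimal schedules can be found in polynomial time for arbitrary precedence constraints [3, 6].

**Random processing times.** In the standard stochastic counterpart of the unit-time model, the processing times are independent and exponentially distributed with mean 1. A *scheduler* reacts to the completions it observes and tries to minimize the expected makespan. In three-field notation, the problem is
$$P2\mid \mathit{prec},\ p_j\sim\exp(1)\mid \mathbb E[C_{\max}].$$
Chandy and Reynolds [2] proved that the highest-level-first rule is optimal for in-trees. Later optimality results also concern special classes of orders. For arbitrary orders, to our knowledge, neither a polynomial-time algorithm nor a hardness result was known.

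**Storing information in unfinished jobs.** A reduction has little to work with in this model. All jobs have the same distribution, and a fair coin decides which of two running jobs completes first. In particular, an intended order of completions cannot be enforced.

We store a truth assignment in a backlog of low-priority jobs. While an urgent job occupies one processor, the other processor works on the backlog, and the identity of the urgent job determines which part of the backlog is accessible. The intended executions have exponentially small probability. However, the objective can be split over the thresholds of a priority order so that the contribution of all other executions is computable exactly. What remains is the value of a quantified Boolean formula.

| processing times | precedence constraints | optimization on two processors |
|---|---|---|
| unit | arbitrary | polynomial time [3, 6] |
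| exponential | in-trees | highest level first [1, 2] |
| exponential | uniform out-forests | greedy rule [4] |
| exponential, preemptive | arbitrary | **PSPACE-complete** (Theorem 4.3) |
| exponential, non-preemptive | arbitrary | **PSPACE-complete** (Theorem 5.3) |

*Table 1: Known and new results.*

**Contributions.** Table 1 places the results in context.

- The threshold problem for the optimal expected makespan under preemptive schedulers is PSPACE-complete (Theorem 4.3).
- Finding an optimal first step is PSPACE-hard (Theorem 4.4). So no polynomial-time scheduling rule is optimal for all orders unless P = PSPACE.
- The threshold problem is also PSPACE-complete for non-preemptive schedulers, whether or not they may leave a processor idle on purpose (Theorem 5.3).

**Related work.** The result of Chandy and Reynolds was strengthened by Bruno [1] and extended to level-dependent distributions by Pinedo and Weiss [15] and Frostig [5]. Papadimitriou and Tsitsiklis [13] showed that highest level first is asymptotically optimal for in-trees on more processors, and Coffman and Liu [4] treated a class of out-forests. For further background, see [9] and the thesis of Pinkau [16]. For unit processing times, a polynomial-time algorithm for three processors has recently been announced [11].

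Earlier hardness results in stochastic scheduling use richer inputs. Papadimitriou [12] proved PSPACE-hardness for a model with alternative precedence constraints and optional jobs. Reading a quantified formula as a game against chance, as we do, goes back to that paper. Hagstrom [7] showed that computing the expected makespan with unboundedly many processors is #P-hard for job-specific discrete distributions. Moseley, Pruhs, Uetz and Zhou [10] and Hwang [8] obtained hardness results for completion-time objectives without precedence constraints, again with job-specific distributions. Our interchange arguments are standard. In particular, comparing jobs by their successor sets is familiar from the scheduling of interval orders [14].

## 2 Preliminaries

**Notation for posets.** An instance is a finite poset $(U,\prec)$ of jobs. A job is *available* if it is minimal. It is a *leaf* if it is maximal, and *inner* otherwise. We write $\mathrm{Succ}(j)=\{i: j\prec i\}$, and $U-j$ for the poset without $j$.

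**Schedulers.** At time 0 and after each completion, a scheduler selects one or two available jobs of the remaining poset. They run until one of them completes. We call this a *single* or a *double step*. As usual for exponential processing times, nothing is gained by acting between completions or by remembering elapsed times, so the model is a finite acyclic Markov decision process. A scheduler is *non-preemptive* if every selected job stays selected until it completes. Preemption is allowed until Section 5.

A single step has expected duration 1. A double step has expected duration $1/2$, and each of its two jobs is the one that completes with probability $1/2$. The *cost* of a scheduler is its expected number of single steps. As there are $|U|$ steps,
$$\mathbb E[C_{\max}]=\tfrac12\,(|U|+\text{cost}).$$
The minimal cost $C(U)$ satisfies $C(\emptyset)=0$ and
$$C(U)=\min\Big\{\min_i\big(1+C(U-i)\big),\ \min_{i\ne j}\tfrac12\big(C(U-i)+C(U-j)\big)\Big\},$$
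where $i$ and $j$ range over the available jobs.

The *threshold problem* asks whether the optimal expected makespan is at most a given rational. The recursion has depth $|U|$, and all its values are multiples of $2^{-|U|}$ in $[0,|U|]$. So it can be evaluated in polynomial space. The same holds without preemption, where the running job is an additional argument.

The three lemmas of this section are proved in Appendix A.

**Lemma 2.1.** *If at least two jobs are available, it is optimal to run two available jobs $j$ with the smallest values $C(U-j)$. If $i$ and $j$ are available and $\mathrm{Succ}(i)\supseteq\mathrm{Succ}(j)$, then $C(U-i)\le C(U-j)$.*

**Valued posets.** A *valued poset* is a nonempty poset $Q$ with a rational value $h(y)$ for each leaf $y$. A scheduler is *standard* if it runs two jobs whenever possible and never runs a leaf while leaving out an available inner job. Its *$h$-cost* is the expected number of single steps before the final step, plus the expected value of the job that completes last. Let $C_h(Q)$ be the minimal $h$-cost of a standard scheduler. Clearly,
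$$|C_h(Q)-C_{h'}(Q)|\le\max_y|h(y)-h'(y)|. \tag{1}$$

**Lemma 2.2.** *Fix a linear order on the leaves in which $h$ is non-decreasing. Some optimal standard scheduler, whenever it selects leaves, selects the highest available ones.*

**Example 2.3.** Let $Q$ be an antichain, scheduled as in Lemma 2.2. Split it into a nonempty upper part and a lower part of $\ell$ jobs. The upper jobs run until one of them is left, which then runs against the lower jobs one by one. So the last job belongs to the upper part with probability $2^{-\ell}$.

Values will be simulated by further jobs. To *attach* a poset $T$ to $Q$, take their disjoint union and add the following relations. Every inner job of $Q$ precedes all of $T$. Every leaf $y$ of $Q$ precedes a set $T_y\subseteq T$ that contains all non-minimal jobs of $T$.

**Lemma 2.4.** *If $P$ is obtained by attaching $T$ to $Q$, then $C(P)=C_{\hat h}(Q)$, where $\hat h(y)=C(\{y\}\cup T)$.*

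## 3 Stock games

This section introduces a one-player game against chance and proves it PSPACE-hard. The game has a parameter $e\in\{0,1\}$. The value $e=0$ will correspond to preemptive schedulers and $e=1$ to non-preemptive ones.

### 3.1 Definition

A *stock game* $G$ has a finite linearly ordered set $Y$ of *tokens*, with non-decreasing rational values $h$. The tokens are partitioned into stages $Y_1,\dots,Y_d$. Stage $i$ has one or more *options*, which are nonempty proper subsets of $Y_i$ of equal size. Each stage is a *choice stage* or a *coin stage*, and a coin stage has exactly two options, numbered 0 and 1. The highest token $\top$ of $Y$ belongs to every option of the last stage.

A play starts with the empty stock $S_0$. Stage $i$ proceeds as follows.

1. An option $B$ is selected. In a choice stage, the player picks it. In a coin stage, the player either picks option 0 or lets a fair coin decide between the two options.
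2. An independent random number $N_i$ is drawn, with $\Pr(N_i=t)=2^{-t-1}$ for $t\ge0$.
3. From $A=S_{i-1}\cup(Y_i\setminus B)$, the highest $\min(N_i+e,|A|)$ tokens are discarded. The new stock $S_i$ consists of $B$ and the rest of $A$.

The stage *runs dry* if $N_i\ge|A|$.

A *cut* $c$ is a position between two consecutive tokens of $Y$. Its *gap* $g_c\ge0$ is the difference of their values. Let $\ell_c(S)$ be the number of tokens of $S$ below $c$. The *loss* of a play is
$$f(S_d)=\min h+\sum_c g_c\,2^{-\ell_c(S_d)}.$$
By Example 2.3, this is the expected value of the last job when $S_d$ is scheduled as an antichain. Let $V(G)$ be the minimal expected loss.

Since the options of a stage have equal size, the sizes $|S_i|$ depend only on the numbers $N_i$. So the expected number $I(G)$ of dry stages does not depend on the strategy.

Fix a cut $c$ and let $H_i$ be the number of tokens of $S_i$ above it. If $b$ tokens of $B$ and $a$ tokens of $Y_i\setminus B$ lie above $c$, then
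$$H_i=b+\max(0,\ H_{i-1}+a-N_i-e),\qquad \ell_c(S_i)=|S_i|-H_i. \tag{2}$$
For a fixed sequence of options, $(|S_i|,H_i)$ is thus a Markov chain with polynomially many states. Hence $I(G)$ and the expectation of $2^{-\ell_c(S_d)}$, also from any intermediate state of this chain, can be computed exactly in polynomial time.

### 3.2 Switching stages

The last stage is a *switching stage* if it is a choice stage of the following form. The set $Y_d$ consists of the two highest tokens $\top>\top'$ of $Y$, which have equal value, and of $R$ pairs $u_j>u'_j$, numbered $j=1,\dots,R$ from the top. The tokens of pair $j$ are consecutive in $Y$, and $c_j$ denotes the cut between them. Every option consists of $\top$ and one token of each pair.

**Lemma 3.1.** *The expected loss for the stock $S_{d-1}=S$ and the option $B$ of a switching stage is*
$$L(S,B)=L_0(S)+2^{\,e-|S|-2R-3}\sum_{j:\,u_j\in B}g_{c_j}\,2^j\,\big(\ell_{c_j}(S)+R-j+2\big),$$
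*where $L_0(S)$ is the expected loss for the set $\{\top,u'_1,\dots,u'_R\}$.*

*Proof.* We have $|A|=|S|+R+1$. Consider a cut $c$ with positive gap. Let $q$ tokens of $A$ and $z$ tokens of $B$ lie below it. As $\top'$ lies above $c$, we have $|A|-q-e\ge0$.

Tokens below $c$ are discarded only if $N_d\ge|A|-q-e$, which has probability $2^{-(|A|-q-e)}$. Conditioned on this event, their number is distributed as $\min(N_d,q)$. Since $\mathbb E\,2^{\min(N_d,q)}=1+q/2$,
$$\mathbb E\,2^{-\ell_c(S_d)}=2^{-q-z}\Big(1+\frac q2\,2^{-(|A|-q-e)}\Big)=2^{-q-z}+2^{\,e-|A|-1}\,q\,2^{-z}.$$

The sum $q+z$ does not depend on $B$. Unless $c$ is one of the cuts $c_j$, neither do $q$ and $z$. For $c=c_j$, put $\ell=\ell_{c_j}(S)$. Replacing $u'_j$ by $u_j$ in $B$ changes $(q,z)$ from $(\ell+R-j,\ R-j+1)$ to $(\ell+R-j+1,\ R-j)$. This increases $q2^{-z}$ by $2^{-(R-j+1)}(\ell+R-j+2)$. Multiplying by the gaps and summing gives the formula. ∎

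The lemma will be used twice: to evaluate affine functions of the stock, and to encode numbers in a poset.

### 3.3 Hardness of stock games

Let $\Phi$ be a closed quantified Boolean formula with variables $x_1,\dots,x_n$, quantified in this order, and with a matrix in disjunctive normal form. Deciding whether $\Phi$ is true is PSPACE-complete [17]. Let $\mathrm{val}(\Phi)$ be the maximal probability of satisfying the matrix when a player sets the existential variables and fair coins set the universal ones. Then $\mathrm{val}(\Phi)=1$ if $\Phi$ is true, and $\mathrm{val}(\Phi)\le1-2^{-n}$ otherwise.

**Theorem 3.2.** *Given $\Phi$ and $e$, one can compute in polynomial time a stock game $G$ with $n+1$ stages and values in $[0,1]$, and rationals $V_0$ and $\kappa>0$, such that*
$$V(G)=V_0-\kappa\cdot\mathrm{val}(\Phi).$$
*If $x_1$ is existential, the first stage is a choice stage with two options 0 and 1 whose union is $Y_1$. Restricting it to option $v$ yields the value $V_0-\kappa\cdot\mathrm{val}(\Phi[x_1=v])$.*

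*Proof.* We set $\min h=0$ and specify the values through their gaps. Gaps that are not mentioned are 0.

*Step 1: the variable stages.* Stage $i\le n$ has five tokens
$$s_i>\alpha_i^0>\alpha_i^1>\beta_i^1>\beta_i^0,$$
all above the tokens of earlier stages. Its options are $B_i^v=\{s_i,\alpha_i^v,\beta_i^v\}$ for $v\in\{0,1\}$, and selecting $B_i^v$ is read as $x_i=v$. It is a choice stage if $x_i$ is existential and a coin stage otherwise.

Call a play *regular* if each of these $n$ stages discards exactly two tokens. In that case $S_n=B_1^{x_1}\cup\dots\cup B_n^{x_n}$. Put
$$\mathrm{pen}(S)=|S|-3n+(3n+1)\cdot|\{i: s_i\notin S\}|.$$
If some $s_i$ is missing from $S_n$, then $\mathrm{pen}(S_n)\ge1$. Otherwise, every stage has discarded at most two tokens: stage 1 has only two to discard, and the third token discarded in a stage $i>1$ would be $s_{i-1}$. Hence $\mathrm{pen}(S_n)$ is 0 on regular plays and at least 1 on all others.

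For a term $\tau$ of the matrix, define
$$D_\tau(S)=\mathrm{pen}(S)+|\{(i,v):\tau\text{ requires }x_i=v,\ \alpha_i^v\notin S\}|-1.$$
Then $D_\tau(S_n)=-1$ if the play is regular and satisfies $\tau$, and $D_\tau(S_n)\ge0$ otherwise. Call a play *successful* if it is regular and satisfies some term.

*Step 2: the last stage.* List the tokens introduced so far as $y_1<\dots<y_{5n}$. Put $\ell_\sigma(S)=|S\cap\{y_1,\dots,y_\sigma\}|$ for $0\le\sigma\le5n$. Stage $n+1$ is a switching stage with one pair for each term $\tau$ and each $\sigma$. This pair is placed above $y_1,\dots,y_\sigma$ and below $y_{\sigma+1},\dots,y_{5n}$. Let $j(\tau,\sigma)$ be its number.

The function $D_\tau$ is affine in the indicators of the events $y_\sigma\in S$, and these equal $\ell_\sigma(S)-\ell_{\sigma-1}(S)$. So we can compute rationals $\lambda_{\tau\sigma}$ with
$$D_\tau(S)=\sum_{\sigma=0}^{5n}\lambda_{\tau\sigma}\big(\ell_\sigma(S)+R-j(\tau,\sigma)+2\big).$$
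Indeed, the coefficients with $\sigma\ge1$ match the linear part. Then $\lambda_{\tau0}$ adjusts the constant, because $\ell_0=0$ and $R-j(\tau,0)+2>0$.

The cut inside the pair $(\tau,\sigma)$ gets the gap $|\lambda_{\tau\sigma}|\,2^{-j(\tau,\sigma)}$. A default option $B^*$ contains the upper token of this pair if $\lambda_{\tau\sigma}<0$, and the lower token otherwise. For each term $\tau$, a further option $B^\tau$ differs from $B^*$ exactly in the pairs $(\tau,\sigma)$, $0\le\sigma\le5n$. By Lemma 3.1, whatever the other gaps are,
$$L(S,B^\tau)-L(S,B^*)=2^{\,e-|S|-2R-3}D_\tau(S).$$
With $\eta=2^{\,e-3n-2R-3}$, it follows that
$$\min_B L(S_n,B)=L(S_n,B^*)-\eta\cdot\mathbf 1[\text{the play is successful}]. \tag{3}$$

*Step 3: the default loss separates.* Suppose that $B^*$ is always selected. Say that a cut *belongs to stage $i\le n$* if it lies between $\beta_i^0$ and $\alpha_i^0$. No cut belongs to two stages. Write the loss as $\varphi_0+\varphi_1+\dots+\varphi_n$, where $\varphi_i$ collects the cuts of stage $i$ and $\varphi_0$ all other cuts.

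If a cut does not belong to stage $i$, then $B_i^0$ and $B_i^1$ have equally many tokens above it. By (2), $\varphi_0$ is therefore a function of $N=(N_1,\dots,N_{n+1})$ alone, and $\varphi_i$ is a function of $N$ and $x_i$ alone.

Moreover, all of $S_{i-1}$ lies below the cuts of stage $i$. So $\varphi_i$ depends on $N_1,\dots,N_{i-1}$ only through $m_i=|S_{i-1}|$. Define
$$\Delta_i(m)=\mathbb E\big[\varphi_i(N,1)-\varphi_i(N,0)\mid m_i=m\big].$$
As $x_i$ is selected before $N_i,\dots,N_{n+1}$ are drawn, every strategy satisfies
$$\mathbb E\,L(S_n,B^*)=K+\sum_{i=1}^n\mathbb E\big[x_i\,\Delta_i(m_i)\big], \tag{4}$$
where $K$ is the expected loss for $x_1=\dots=x_n=0$. By Section 3.1, the numbers $K$ and $\Delta_i(m)$ and the distribution of $m_i$ can be computed in polynomial time.

*Step 4: balancing the options.* On regular plays, $m_i=3(i-1)$. We choose further gaps so that
$$\Delta_i(3(i-1))=\begin{cases}0&\text{if $x_i$ is existential,}\\-2\eta&\text{if $x_i$ is universal.}\end{cases} \tag{5}$$
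The left side is linear in the gaps of the cuts of stage $i$. Consider the cut $c$ immediately above $\beta_i^0$ and the cut $c'$ immediately below $\alpha_i^0$. Neither lies inside a pair.

Above $c$, the option $B_i^1$ has three tokens and $B_i^0$ has two. In (2), the number $H_i$ is non-decreasing in $H_{i-1}$, and it is non-decreasing in $b$ when $a+b$ is fixed. So, for every $N$, option 1 leads to at least as many tokens above $c$ in the final stock as option 0.

It leads to strictly more if $N_t+e=2$ for $i\le t\le n$ and $N_{n+1}=0$. In this case, stage $i$ discards exactly its two tokens outside the option, and all later stages discard only tokens of their own. Hence $g_c$ has a positive coefficient in $\Delta_i(3(i-1))$.

Above $c'$, the option $B_i^0$ has two tokens and $B_i^1$ has one. By the same argument, $g_{c'}$ has a negative coefficient. So (5) can be met by giving one of these two cuts a suitable non-negative gap, which is computable in polynomial time. This affects neither (3) nor $\Delta_t$ for $t\neq i$.

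*Step 5: the value.* Let $\theta_i=1$ for existential and $\theta_i=1/2$ for universal $x_i$. In stage $i$, the player chooses the probability $p_i\in\{0,\theta_i\}$ of $x_i=1$. The *regret* of this choice is
$$\rho_i=p_i\Delta_i(m_i)-\theta_i\min(0,\Delta_i(m_i))\ \ge0,$$
and one of the two choices always has regret 0. Put
$$V_0=K+\sum_{i=1}^n\theta_i\,\mathbb E\min(0,\Delta_i(m_i)).$$
By (3) and (4),
$$V(G)=V_0-\max\ \mathbb E\Big[\eta\cdot\mathbf 1[\text{successful}]-\sum_i\rho_i\Big],$$
where the maximum ranges over all strategies. We determine it by backward induction.

Once a stage has discarded a number of tokens other than two, success is impossible, and the best remaining gain is 0. Let $\pi_i>0$ be the probability that stage $i$ discards exactly two tokens, given that all earlier stages did. It does not depend on the options. We claim that after such earlier stages, the best remaining gain is
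$$\eta\,\pi_i\cdots\pi_n\cdot\mathrm{val}(\Phi[x_1,\dots,x_{i-1}]).$$
This is clear for $i=n+1$. If $x_i$ is existential, both options have regret 0 by (5), and the player takes the better one. If $x_i$ is universal, the coin has regret 0, while refusing it has regret $\eta$ and hence net gain at most 0. So the coin is optimal, and the claim follows.

The case $i=1$ gives the theorem with $\kappa=\eta\pi_1\cdots\pi_n$. The statement about a fixed first option follows as well, since $\Delta_1(0)=0$ in that case. Finally, we divide $h$, $V_0$ and $\kappa$ by $1+\max h$. ∎

## 4 Preemptive schedulers

In this section $e=0$. We first realize a stock game as a valued poset and then remove the values. The symbol $e$ is kept in the formulas for use in Section 5.

### 4.1 Realizing the stages

For a stock game $G$ and $k\ge2$, we define a valued poset $Q(G,k)$. Its leaves are the tokens with their values, where $\top$ is replaced by $k$ copies. Its inner jobs are called *gates*.

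Each option has $k$ gates, with two exceptions: option 1 of a coin stage has one gate, and so does the option of a first stage that has no other option. A gate of the option $B$ of stage $i$ precedes the leaves in $B$ and all gates and leaves of later stages. There are no other relations.

**Lemma 4.1.** *Let $G$ have $d$ stages and values in an interval of length at most $2^{-d}$, and let $Q=Q(G,k)$. Then*
$$|C_h(Q)-I(G)-V(G)|\le|Q|^2\,2^{-k}.$$

*Proof.* By Lemma 2.2, it suffices to consider standard schedulers that select leaves in the order of $Y$, highest first. Such a scheduler runs two gates of the current stage $i$ until only one is left. Let $B$ be the option of this gate, and let $S_{i-1}$ be the set of unfinished leaves of earlier stages. The available leaves are then $A=S_{i-1}\cup(Y_i\setminus B)$.

The gate now runs against the leaves of $A$ in descending order. The number of leaves that complete before it is distributed as $\min(N_i,|A|)$, and a single step occurs exactly if it outlasts all of them. After the last stage, the expected value of the last job is $f(S_d)$ by Example 2.3. So the $h$-cost is $I(G)$ plus the expected loss of the corresponding play.

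It remains to compare the ways in which options are selected. Unless a gate is the only one of its stage, it is the last one with probability at most $1/2$, because the last two gates run together. So every scheduler induces a randomized strategy in $G$, and $C_h(Q)\ge I(G)+V(G)$.

Conversely, running the single gate of a coin stage as late as possible realizes the fair coin. Running the $k$ gates of an option as late as possible selects this option with probability at least $1-2^{-k}$, as in Example 2.3. So an optimal strategy can be followed except with probability $d2^{-k}$. This gives $C_h(Q)\le I(G)+V(G)+d2^{-k}$. ∎

### 4.2 Removing the values

A single poset $T$ can simulate all values at once. The value of a leaf is encoded in the set of jobs of $T$ that it precedes.

**Lemma 4.2.** *Let $R\ge3$ be odd, $k\ge2$ and $\varepsilon=2^{\,e-2R-4}$. There are a poset $T$ with $O(R+k)$ jobs and a rational $\mu$ with the following property. For each rational $x\in[0,1]$, there is a set $T_x\subseteq T$, containing all non-minimal jobs, such that a new job $y$ preceding exactly $T_x$ satisfies*
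$$|C(\{y\}\cup T)-\mu-\varepsilon x|\le3\varepsilon\,2^{-(R-1)/2}+|T|^2\,2^{-k}.$$
*These objects are computable in time polynomial in $R$, $k$ and the length of $x$.*

*Proof.* Let $U$ consist of the tokens of a switching stage with $R$ pairs, with $k$ copies of $\top$. Put
$$\nu(\top)=\nu(\top')=2,\qquad \nu(u_j)=j+\lceil j/2\rceil,\qquad \nu(u'_j)=\nu(u_j)+1.$$
These numbers are at most $2R+1$ and do not decrease from top to bottom. Let $T=U\cup Z$ with $Z=\{z_1,\dots,z_{2R+2}\}$, where the only relations are $u\prec z_t$ for $t>\nu(u)$.

In $\{u\}\cup Z$, it is optimal by Lemma 2.1 to run $u$ against the $\nu(u)$ other available jobs. One single step occurs if $u$ outlasts them, and one occurs at the very end. So $C(\{u\}\cup Z)=1+2^{-\nu(u)}$. We take these numbers as the values of the tokens. They lie in $[1,5/4]$, and the gap inside pair $j$ is $2^{-j-\lceil j/2\rceil-1}$.

For $J\subseteq\{1,\dots,R\}$, let $G_J$ be the one-stage game whose only option $B_J$ contains $u_j$ for $j\in J$ and $u'_j$ for $j\notin J$. Let $y$ precede $B_J\cup Z$. Then $\{y\}\cup T$ is obtained by attaching $Z$ to $\{y\}\cup U=Q(G_J,k)$. By Lemmas 2.4 and 4.1, its cost is within $|T|^22^{-k}$ of $I(G_J)+V(G_J)$. By Lemma 3.1,
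$$I(G_J)+V(G_J)=\mu+\varepsilon\sum_{j\in J}w_j,\qquad w_j=2^{-\lceil j/2\rceil}(R-j+2),$$
where $\mu=2^{-R-1}+L_0(\emptyset)$.

We approximate $x$ greedily: for $j=1,\dots,R-1$, add $j$ to $J$ if the sum stays at most $x$. For even $j\le R-3$, direct calculation gives
$$w_{j+1}\le2w_{j+2}\qquad\text{and}\qquad w_j\le w_{j+1}+2w_{j+2}.$$
Suppose that the remainder after index $j$ is less than $w_j$. Then the remainder after index $j+1$ is less than $2w_{j+2}$, whether or not $j+1$ is taken. So the remainder after index $j+2$ is less than $w_{j+2}$. Initially $x<w_0=R+2$. Hence the final remainder is less than $w_{R-1}=3\cdot2^{-(R-1)/2}$, and $T_x=B_J\cup Z$ is as required. ∎

### 4.3 Computational hardness

**Theorem 4.3.** *For two processors, i.i.d. exponential processing times and arbitrary precedence constraints, the threshold problem for preemptive schedulers is PSPACE-complete.*

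*Proof.* Membership was noted in Section 2. Given $\Phi$, take $G$, $V_0$ and $\kappa$ from Theorem 3.2 and put $\delta=\min(1,\kappa2^{-n})$.

Choose the least odd $R\ge n+2$ with $3\cdot2^{-(R-1)/2}\le\delta/8$. This fixes $\varepsilon\le2^{-(n+1)}$ in Lemma 4.2. Then choose the least $k\ge2$ for which $Q=Q(G,k)$ and the poset $T$ of that lemma satisfy
$$(|Q|^2+|T|^2)\,2^{-k}\le\varepsilon\delta/8.$$
Both parameters are polynomially bounded, because $\delta$ has polynomial length and $|Q|$ and $|T|$ grow linearly in $k$.

Let $P$ be obtained by attaching $T$ to $Q$, where the leaf $y$ precedes $T_{h(y)}$. By Lemma 2.4, $C(P)=C_{\hat h}(Q)$. By Lemma 4.2 and (1), we may replace $\hat h$ by $\mu+\varepsilon h$ at the error stated in that lemma. With these values, the game has the value $\mu+\varepsilon V(G)$ and satisfies the hypothesis of Lemma 4.1. Adding the errors gives
$$|C(P)-I(G)-\mu-\varepsilon V(G)|\le\varepsilon\delta/4. \tag{6}$$

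If $\Phi$ is true, then $V(G)=V_0-\kappa$. Otherwise, $V(G)\ge V_0-\kappa+\delta$. So $\Phi$ is true if and only if the optimal expected makespan of $P$ is at most
$$\tfrac12\Big(|P|+I(G)+\mu+\varepsilon\,(V_0-\kappa+\delta/2)\Big).$$
The poset and this threshold are computable in polynomial time. ∎

The same construction shows that the decisions of an optimal scheduler are hard to find.

**Theorem 4.4.** *Deciding whether two given jobs form an optimal first step of a preemptive scheduler is PSPACE-complete. Computing any optimal first step is PSPACE-hard.*

*Proof.* Membership follows from the recursion for $C$. For hardness, take a formula with matrix $\psi$. Add an unused universal variable, and let $u$ be the resulting number of universal variables. Add an outermost existential variable $x_1$, renumber, and replace the matrix by the disjunctive normal form of
$$(x_1\wedge\psi)\ \vee\bigvee_{x_j\text{ universal}}(\neg x_1\wedge x_j).$$
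For $x_1=0$, the value is $1-2^{-u}$. For $x_1=1$, it is 1 if the original formula is true, and at most $1-2\cdot2^{-u}$ otherwise.

Construct $P$ for the new formula. Its available jobs are exactly the $2k$ gates of stage 1. Let $C_v$ be the cost of the remaining poset when a single one of these gates is left and it has option $v$. Estimate (6) applies to this poset and the game restricted to option $v$. By Theorem 3.2, $C_0>C_1$ if the original formula is true, and $C_0<C_1$ otherwise.

Suppose that $C_v>C_{1-v}$. Consider a state in which only gates of stage 1 have completed, at least one gate of option $v$ is left, and $m$ gates of the other option are left. By Lemma 2.1, it is optimal to run gates until one remains. By Lemma 2.2 and Example 2.3, applied to these gates, the cost of the state is
$$C_{1-v}+2^{-m}(C_v-C_{1-v}).$$
Hence $C(P-j)=C(P)$ for the gates $j$ of option $v$, and $C(P-j)>C(P)$ for the others. So the optimal first steps are exactly the pairs of gates of option $v$. They are gates of option 0 if and only if the original formula is true. ∎

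## 5 Non-preemptive schedulers

Two things change without preemption. First, when the last gate of a stage completes, a leaf is usually running and has to be finished as well. This is the reason for the parameter $e=1$. Second, a scheduler might *wait*, that is, keep a processor free although a job could be started. We show that the estimates of Section 4 survive both changes.

Let $C'(U)$ be the minimal cost of a non-preemptive scheduler. A non-preemptive scheduler for $Q(G,k)$ is *standard* if it never starts a leaf while a gate could be started, and if it waits only when the running job is the last gate of its stage. Let $C'_h$ be the minimal $h$-cost of such a scheduler. The following two lemmas are proved in Appendix B.

**Lemma 5.1.** *If $P$ is obtained by attaching $T$ to $Q=Q(G,k)$, then $C'(P)=C'_{\hat h}(Q)$, where $\hat h(y)=C'(\{y\}\cup T)$. Moreover, $C'(\{u\}\cup Z)=1+2^{-\nu(u)}$ for the posets in the proof of Lemma 4.2.*

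**Lemma 5.2.** *For $e=1$, Lemma 4.1 holds with $C'_h$ in place of $C_h$. The upper bound is attained by a scheduler that never waits.*

**Theorem 5.3.** *The threshold problem for non-preemptive schedulers is PSPACE-complete, whether or not waiting is allowed.*

*Proof.* Membership was noted in Section 2. Section 3 covers $e=1$. The only facts about schedulers used in the proofs of Lemma 4.2 and Theorem 4.3 are inequality (1), Lemmas 2.4 and 4.1, and the cost of $\{u\}\cup Z$. Inequality (1) holds for $C'_h$, and Lemmas 5.1 and 5.2 supply the other facts. So (6) holds for $C'$ with $e=1$, and hardness follows.

If waiting is forbidden, the lower bound in (6) remains valid. So does the upper bound, as it is obtained by composing schedulers that never wait. ∎

## 6 Conclusion

Replacing unit processing times by exponential ones turns two-processor scheduling with precedence constraints from a polynomial-time problem into a PSPACE-complete one. Unless P = PSPACE, the optimal rule for in-trees therefore has no efficient extension to all partial orders.

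The results concern exact optimization. The gap in the reduction is exponentially small, so good approximation algorithms are not excluded. The constructed posets have unbounded height and are far from being trees. We do not address posets of bounded height or a fixed number of three or more processors, where the case of in-trees is of particular interest.

## References

1. J. Bruno. On scheduling tasks with exponential service times and in-tree precedence constraints. *Acta Informatica* 22, 1985.
2. K. M. Chandy and P. F. Reynolds. Scheduling partially ordered tasks with probabilistic execution times. In *Proc. 5th ACM Symposium on Operating Systems Principles*, 1975.
3. E. G. Coffman and R. L. Graham. Optimal scheduling for two-processor systems. *Acta Informatica* 1, 1972.
4. E. G. Coffman and Z. Liu. On the optimal stochastic scheduling of out-forests. *Operations Research* 40, 1992.
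5. E. Frostig. A stochastic scheduling problem with intree precedence constraints. *Operations Research* 36, 1988.
6. M. Fujii, T. Kasami and K. Ninomiya. Optimal sequencing of two equivalent processors. *SIAM Journal on Applied Mathematics* 17, 1969.
7. J. N. Hagstrom. Computational complexity of PERT problems. *Networks* 18, 1988.
8. J. Hwang. A QPTAS for stochastic scheduling of Bernoulli jobs. arXiv:2610.11481, 2026.
9. J. K. Lenstra and D. B. Shmoys. Elements of scheduling. arXiv:2001.06005, 2020.
10. B. Moseley, K. Pruhs, M. Uetz and R. Zhou. Minimizing completion times of stochastic jobs on parallel machines is hard. arXiv:2601.17425, 2026.
11. OpenAI. A polynomial-time algorithm for three-machine unit-job scheduling. Preprint, github.com/openai/math, 2026.
12. C. H. Papadimitriou. Games against nature. *Journal of Computer and System Sciences* 31, 1985.
13. C. H. Papadimitriou and J. N. Tsitsiklis. On stochastic scheduling with in-tree precedence constraints. *SIAM Journal on Computing* 16, 1987.
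14. C. H. Papadimitriou and M. Yannakakis. Scheduling interval-ordered tasks. *SIAM Journal on Computing* 8, 1979.
15. M. Pinedo and G. Weiss. Scheduling jobs with exponentially distributed processing times and intree precedence constraints on two parallel machines. *Operations Research* 33, 1985.
16. C. Pinkau. *Stochastic Scheduling with Precedence Constraints*. Dissertation, Technische Universität München, 2017.
17. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *Proc. 5th ACM Symposium on Theory of Computing*, 1973.

## A Omitted proofs of Section 2

**Proof of Lemma 2.1.** We first show by induction on $|U|$ that $C(U-j)\le1+C(U)$ for every available $j$. Consider an optimal first step in $U$.

- If it runs only $j$, the claim is clear.
- If it avoids $j$, take the same step in $U-j$ and apply the induction hypothesis.
- If it runs $i$ and $j$, then $C(U-i)\ge C(U-i-j)-1\ge C(U-j)-2$. Hence $C(U)\ge C(U-j)-1$.

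For available jobs $i\ne j$, we obtain $C(U-j)\le1+C(U)\le2+C(U-i)$. So running $i$ and $j$ is at least as good as running $i$ alone, which gives the first statement.

If $\mathrm{Succ}(i)\supseteq\mathrm{Succ}(j)$, then renaming $j$ as $i$ turns $U-i$ into $U-j$ with some relations deleted. Deleting relations keeps every scheduler feasible. So $C(U-i)\le C(U-j)$. ∎

**Proof of Lemma 2.2.** Let $y$ and $y'$ be available leaves of a remaining poset $Q'$, with $h(y)\ge h(y')$. Both are isolated. So $Q'-y$ is isomorphic to $Q'-y'$, except that one value is lowered from $h(y)$ to $h(y')$. As $C_h$ is monotone in $h$, we get $C_h(Q'-y)\le C_h(Q'-y')$. Hence replacing $y'$ by $y$ in a step does not increase the optimal cost of that step. ∎

**Proof of Lemma 2.4.** We show $C(Q'\cup T)=C_{\hat h}(Q')$ for every nonempty remaining part $Q'$ of $Q$, by induction on $|Q'|$. For $|Q'|=1$, this is the definition of $\hat h$. Let $|Q'|\ge2$.

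If $Q'$ has only one available job, this job is inner and precedes all of $T$. Both sides then take the same single step.

Otherwise, compare successor sets in $P$. That of an inner job of $Q$ contains that of any leaf of $Q$. That of any job of $Q$ contains that of any job of $T$. By Lemma 2.1, some optimal step in $Q'\cup T$ is therefore a standard step in $Q'$. As all standard steps in $Q'$ are feasible in $Q'\cup T$, the induction hypothesis gives the claim. ∎

## B Omitted proofs of Section 5

Let $C'(U,r)$ be the minimal cost when $r$ is running and the other processor is free. Then $C'(U)=\min_rC'(U,r)$ for nonempty $U$, and
$$C'(U,r)=\min\Big\{1+C'(U-r),\ \min_{j\ne r}\tfrac12\big(C'(U-j,r)+C'(U-r,j)\big)\Big\},$$
where $r$ and $j$ range over the available jobs. We use two exchange rules.

**Lemma B.1.**

1. *Let $i$ and $j$ be available and not running, with $\mathrm{Succ}(i)\supseteq\mathrm{Succ}(j)$. Then starting $i$ is at least as good as starting $j$. The same holds for the $h$-cost of standard schedulers if $i$ and $j$ are leaves with $h(i)\ge h(j)$.*
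2. *Let $r$ be running and $j\ne r$ be available in $U$, with $C'(U-r)=C'(U-r,j)$. Then starting $j$ is at least as good as waiting.*

*Proof.* (1) Take a scheduler that starts $j$, and imitate it with the roles of $i$ and $j$ exchanged.

If it starts $i$ while $j$ is still running, both schedulers are then in the same state. From there on, we follow it without the exchange. Otherwise, it completes $j$ before starting $i$. It then starts jobs of $\mathrm{Succ}(i)\cup\mathrm{Succ}(j)=\mathrm{Succ}(i)$ only after both have completed, so the imitation is feasible throughout.

The number of single steps is unchanged. For leaves of a valued poset, the imitation is again standard, and the last job can change from $i$ to $j$ but not from $j$ to $i$.

(2) We first show $C'(U-j)\le1+C'(U,j)$ by induction on $|U|$. This is clear if a single step is optimal in $(U,j)$. If it is optimal to start a job $i$, then
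$$C'(U-i,j)\ge C'(U-i-j)-1\ge C'(U-j,i)-2,$$
and so $C'(U,j)\ge C'(U-j,i)-1\ge C'(U-j)-1$.

In the situation of the lemma, this gives $C'(U-j,r)\le1+C'(U-j-r)\le2+C'(U-r,j)$. So starting $j$ costs at most $1+C'(U-r,j)$, which is the cost of waiting. ∎

**Proof of Lemma 5.1.** Consider a state in which $T$ is untouched and at least two jobs of $Q$ remain. By Lemma B.1(1), a job that is started can be taken to be a gate if one can be started, and otherwise a leaf of $Q$ if one can be started. If neither is possible, the running job is the only available job of $Q$. It is then a gate, and no job of $T$ is available.

Now suppose that the scheduler waits. If a gate could be started, the first job started after waiting can be taken to be a gate of the same stage. If no gates remain, it can be taken to be a leaf of $Q$. In both cases this job is already available, so waiting is unnecessary by Lemma B.1(2). In the only other case, the running job is the last gate of its stage.

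Thus some optimal scheduler is standard until a single job $y$ of $Q$ is left. By Lemma B.1(1), $C'(\{y\}\cup T)=C'(\{y\}\cup T,y)$. So the remaining cost is $\hat h(y)$, whether or not $y$ is already running. This proves the first statement.

In $\{u\}\cup Z$, the job $u$ can be started first. Suppose that the scheduler waits for $u$ while a job of $Z$ is available. By Lemma B.1(1), it can start this job next, so waiting is unnecessary. The same applies once only jobs of $Z$ remain. The cost is therefore $1+2^{-\nu(u)}$, as in the preemptive case. ∎

**Proof of Lemma 5.2.** Let $W_i(S)$ be the expected number of dry stages after stage $i$ plus the optimal expected loss, given $S_i=S$. Then $W_d=f$ and $W_0(\emptyset)=I(G)+V(G)$.

*The worth of one token.* We claim that for $i\ge1$ and $y\in S\setminus\{\top\}$,
$$W_i(S-y)\le W_i(S)+\tfrac12. \tag{7}$$
The losses differ by at most $2^{-d}$. To compare the numbers of dry stages, use the same numbers $N_t$ in both plays. Their stocks differ in size by one until the play with the smaller stock first runs dry. In that stage, the other play also runs dry with conditional probability $1/2$. Since $e=1$, both plays then discard their entire sets $A$, so the sizes agree from then on.

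There are at most $d-1$ stages left, and no stage runs dry when $N_t=0$. So the expected numbers of dry stages differ by at most $\frac12(1-2^{-(d-1)})=\frac12-2^{-d}$. This proves (7).

*The induction.* By Lemma B.1(1), we may assume that leaves are started in descending order. Consider the moment at which the last gate of stage $i$ has completed, or time 0 if $i=0$. Let $S$ be the set of leaves of stages $1,\dots,i$ that have not been started. One further leaf may be running. We show by backward induction that the optimal remaining $h$-cost is within $(d+1-i)|Q|2^{-k}$ of $W_i(S)$.

For $i=d$, the $k$ copies of $\top$ are started first. A running leaf outlasts them with probability $2^{-k}$. Otherwise, the expected value of the last job is $f(S)$, as in Example 2.3.

Let $i<d$. We first treat the end of stage $i+1$, when only one of its gates is left and no other job is running. Let $B$ be the option of this gate and $A$ the set of available leaves. Replace the costs after the completion of the gate by $W=W_{i+1}$. This changes the optimum by at most the error of the induction hypothesis.

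Waiting now costs $1+W(A\cup B)$. Never waiting costs $X(A)$, where
$$X(\emptyset)=1+W(B),\qquad X(A)=\tfrac12X(A-y)+\tfrac12W\big((A-y)\cup B\big)$$
for the highest leaf $y$ of $A$. Induction on $|A|$ and (7) give, for nonempty $A$,
$$X(A)\le\tfrac12+W\big((A-y)\cup B\big)\le1+W(A\cup B).$$
So never waiting is optimal. It starts $\min(N_{i+1}+1,|A|)$ leaves and causes a single step exactly if $N_{i+1}\ge|A|$. This is the rule of the game for $e=1$.

It remains to treat the beginning of the stage. If the stage has only one gate, it is the first stage, no leaf is running, and there is nothing to show. Otherwise, it has at least $k$ gates. They are started without waiting until only one job is left among them and the leaf that may have been running. This survivor has the following properties.

- It is that leaf with probability at most $2^{-k}$.
- It is any given gate with probability at most $1/2$, with equality for a gate that is kept to be started last.
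- It is one of the $k$ gates started last with probability at least $1-2^{-k}$.

So, up to an event of probability at most $2^{-k}$, the scheduler can realize every selection allowed in the game, and it can realize only mixtures of these. On the exceptional event, the costs differ by at most $|Q|$. This completes the induction.

For $i=0$, the error is at most $(d+1)|Q|2^{-k}\le|Q|^22^{-k}$. The scheduler used for the upper bound never waits. ∎
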